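\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\lev}{\operatorname{lev}}

\title{Rethinking Greedy Capture in Proportionally Fair Clustering:\\ When Is Approximation Unavoidable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clustering is proportionally fair, or in the core, if no sufficiently large group of agents would all be closer to some unopened center. The core can be empty, and the best guarantee known for arbitrary candidate sets is the factor $1+\sqrt2$ of Greedy Capture. This work determines exactly which sets of distance values make approximation necessary. We first observe that Greedy Capture is always exact if and only if any three values $a<b<c$ satisfy $c>a+2b$. We then introduce \emph{Capture with Inheritance}, a rule that may close centers it has opened. A potential function shows that it finds an exact core clustering in polynomial time under the weaker condition $c>2a+b$, for every number of centers and even for the Droop quota. This condition is best possible: if one triple violates it, the core can be empty and deciding nonemptiness is NP-hard. For distances on a geometric scale, the threshold ratio is therefore $2$, whereas Greedy Capture needs $1+\sqrt2$. The optimal approximation factor for unrestricted distances remains open.
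\end{abstract}

\section{Introduction}

Clustering is often used to decide where public facilities go or who represents a population. The data points are then people, and a solution with low total cost can still serve a large group badly. \citet{chen} proposed a remedy based on proportional representation. When $k$ centers serve $n$ agents, any $n/k$ agents are entitled to a center, so no group of that size should have a common better option. For example, suppose three equal villages lie along a road and any two are entitled to a clinic. A clinic in the first village serves the first two reasonably well. Yet the second and third villages would both prefer a clinic in the middle.

Such objections cannot always be avoided, so one usually allows a group to object only if all its members improve by more than a factor $\alpha$. Greedy Capture achieves $\alpha=1+\sqrt2$ in every metric \citep{chen}, and no rule achieves less than $2.1508$ \citep{cdo-lower}. These bounds do not say when the loss is caused by the instance and when it is caused by the algorithm. We study that question in terms of the set of values that distances may take. Such a restriction arises whenever proximity is recorded in grades, such as ``same district'', ``adjacent district'' and ``elsewhere''.

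The village example shows that Greedy Capture can fail even when a fair solution exists. It never closes a center, although an agent who helped to justify that center may later join an objecting group. Simply closing centers that lose their support is no cure, because the process can cycle. We introduce \emph{Capture with Inheritance} (CI), in which a new center inherits the nearest supporters of each center that it displaces. CI has three useful features: \textbf{1.}~when the distance grades are sufficiently separated, every step increases an integer potential, so the rule reaches a stable outcome in polynomial time; \textbf{2.}~it is exact on \emph{every} set of distance values for which exact fairness can be guaranteed at all; \textbf{3.}~it tolerates variation within a grade, at a cost equal to the spread of the grade. In particular, every graph of diameter two has an exact core clustering, and the optimal factor for instances with three distance values is $2$.

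We characterize exact fairness completely in terms of distance values. We do not improve the factor $1+\sqrt2$ for unrestricted distances.

\section{Related Work}

Proportionally fair clustering was introduced by \citet{chen}, who gave Greedy Capture and a lower bound of $2$ from a cyclic instance with distances $1,2,4$. We reuse their analysis in the positive half of Theorem~\ref{thm:greedy} and their cyclic instance in the negative half of Theorem~\ref{thm:dichotomy}. \citet{micha} proved a factor of $2$ in Euclidean space and exact existence in tree metrics. \citet{cdo-lower} raised the general lower bound to $2.1508$. The same authors used Scarf's theorem to show that $2$ is the optimal factor when every agent is also a candidate \citep{cdo-upper}. Our positive results allow arbitrary candidate sets and come with a polynomial-time rule.

The core is closely related to axioms for committee elections \citep{kp}. With two distance values it is justified representation, which a greedy rule always achieves \citep{jr}. With general ordinal preferences it is local stability, which can fail \citep{local}. Our characterization locates the boundary between these two behaviors for metric preferences.

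Proving existence through a function that increases along improving moves is classical \citep{rosenthal}. Discarding an earlier choice in favor of a later neighbor also occurs in the quasi-kernel argument of \citet{cl}. The ingredients specific to this work are the inheritance step and a potential that counts the nearest supporters of a center twice. On graphs, the resulting theorem extends the domination bound of \citet{ore}. It is also related to the isolating sets of \citet{caro}, which limit the number of undominated neighbors of each \emph{undominated} vertex. We limit that number at every vertex.

\section{A General Model for Clustering with Graded Distances}

An instance is a tuple $(N,C,d,k)$ with the following components.

\begin{enumerate}[leftmargin=15pt]
\item \textbf{Agents and candidates.} There are $n\ge1$ agents $N$, a finite nonempty set $C$ of candidate centers, and a pseudometric $d$ on $N\cup C$. Several agents may share a location. Given $k\ge1$, a \emph{clustering} is a set $X\subseteq C$ with $|X|\le k$. The loss of agent $i$ is $d(i,X)=\min_{x\in X}d(i,x)$, with $d(i,\emptyset)=\infty$. We use the metric only through
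\begin{equation}\label{eq:quad}
d(j,x)\le d(j,y)+d(i,y)+d(i,x)\qquad(i,j\in N,\ x,y\in C).
\end{equation}

\item \textbf{Quotas and the core.} Fix an integer quota $q\ge1$ and a factor $\alpha\ge1$. A pair $(S,y)$ with $S\subseteq N$, $|S|=q$ and $y\in C$ \emph{$\alpha$-blocks} $X$ if
\[
\alpha\, d(i,y)<d(i,X)\qquad\text{for every }i\in S.
\]
A clustering is in the \emph{$\alpha$-core} if no pair $\alpha$-blocks it. The \emph{exact core} is the $1$-core. The \emph{Hare quota} is $\lceil n/k\rceil$ and the \emph{Droop quota} is $\lfloor n/(k+1)\rfloor+1$. Both exceed $n/(k+1)$, so any set of at most $n/q$ centers is a clustering. All statements about the core below hold for either quota.

\item \textbf{Distance scales.} A \emph{scale} is a set $R\subseteq\mathbb R_{\ge0}$. An instance is \emph{$R$-valued} if $d(i,y)\in R$ for all $i\in N$ and $y\in C$. Distances between two agents or two candidates are unrestricted. For values $a<b<c$ we write
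\[
\rho(a,b,c)=\min\{b/a,\ c/b\}>1,\qquad\text{where } b/0=\infty .
\]
\end{enumerate}

\paragraph{The research question: which scales guarantee exact fairness?}
We seek all scales $R$ such that every $R$-valued instance has a nonempty exact core, and an efficient rule that works on all of them. We first identify the scales on which Greedy Capture suffices.

\section{The Limit of Greedy Capture}

\begin{definition}[Greedy Capture, \citealp{chen}]
Let $r$ run through the agent--candidate distances in increasing order. For each $r$, first mark every agent within distance $r$ of an open center as captured. Then, while some candidate has at least $q$ uncaptured agents within distance $r$, open such a candidate and capture those agents. Ties are broken arbitrarily.
\end{definition}

The following instance formalizes the village example.

\begin{definition}[Two-road instance]
Let $a<b<c\le a+2b$. A \emph{road} has agents $1,2,3$ and candidates $y_1,y_2,y_3$. The distance $d(i,y_j)$ is $a$, $b$ or $c$ according as $|i-j|$ is $0$, $1$ or $2$. The instance consists of two roads, with distance $c$ from each agent to each candidate of the other road, and $k=3$. Both quotas equal $2$.
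\end{definition}

\begin{theorem}\label{thm:greedy}
Let $R$ be a scale.
\begin{enumerate}[leftmargin=15pt]
\item If $c>a+2b$ for all $a<b<c$ in $R$, then every execution of Greedy Capture on an $R$-valued instance returns an exact core clustering.
\item If $a<b<c\le a+2b$, then some execution on the two-road instance returns a set that is contained in no $\alpha$-core clustering for any $\alpha<\rho(a,b,c)$.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:greedy} contains the proof. The values $(a,b,c)=(1,\,1+\sqrt2,\,3+2\sqrt2)$ recover the familiar worst case $1+\sqrt2$. The next section shows that on this scale the whole loss is due to the algorithm: every instance has a nonempty exact core.

\section{Exact Fairness via Capture with Inheritance}

In the two-road instance, the middle agent first supports $y_1$ and then moves to $y_2$. Counting her for both centers would exceed the budget, so $y_1$ should close. Its nearest supporter is still reasonably close to $y_2$ and can be kept there as a spare member. Spare members make the new center harder to displace. We now describe when this transfer is possible.

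\begin{definition}[Separated grading]
A \emph{grading} is a sequence of intervals $[l_1,u_1],\dots,[l_m,u_m]$, with $u_t<l_{t+1}$, whose union contains all agent--candidate distances. We require $l_1>0$ or $l_1=u_1=0$. Its \emph{spread} is $\sigma=\max_t u_t/l_t$, where $0/0=1$. The grading is \emph{separated} if
\begin{equation}\label{eq:sep}
l_{t+1}>u_t+2u_{t-1}\qquad\text{for }2\le t<m.
\end{equation}
We write $\lev(i,y)=t$ when $d(i,y)\in[l_t,u_t]$. We also write $\lev(i,X)=\min_{x\in X}\lev(i,x)$, which is $\infty$ for $X=\emptyset$.
\end{definition}

\begin{definition}[Capture with Inheritance]
The rule maintains a set $X$ of open centers, initially empty, and a group $T_x\subseteq N$ for each $x\in X$. It runs phases $t=1,\dots,m$. During phase $t$, let $Y\subseteq X$ be the currently open centers that were opened in this phase. The \emph{inner group} of $x\in Y$ is
\[
K_x=\{i\in T_x:\lev(i,x)<t\}.
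\]
The phase continues while there is a pair $(S,y)$ with $|S|=q$ such that
\begin{equation}\label{eq:move}
\lev(i,y)\le t\quad\text{and}\quad\lev(i,y)<\lev(i,X)\qquad\text{for all }i\in S.
\end{equation}
A \emph{step} chooses any such pair and performs two operations:
\begin{itemize}[leftmargin=15pt]
\item (Capture) Let $D=\{x\in Y:|T_x\setminus S|<q\}$. Close the centers in $D$, and replace $T_x$ by $T_x\setminus S$ for each $x\in Y\setminus D$.
\item (Inheritance) Open $y$ with the group $T_y=S\cup\bigcup_{x\in D}K_x$.
\end{itemize}
Members of closed groups who do not enter $T_y$ become unassigned. After phase $m$, the rule returns $X$.
\end{definition}

We measure progress within a phase by the potential
\begin{equation}\label{eq:potential}
\Phi=\sum_{x\in Y}\bigl(|T_x|+|K_x|-q+1\bigr).
\end{equation}
An agent who is captured from another group always enters the new inner group, where she counts twice. This extra unit pays for the damage to her old group. Inheritance in turn preserves the extra units that a closed center had accumulated.

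For example, on one road the rule may first open $y_1$ with group $\{1,2\}$ and inner group $\{1\}$, so that $\Phi=2$. Agents $2$ and $3$ then move to $y_2$, which inherits agent $1$. Its group is $\{1,2,3\}$ and its inner group is $\{2\}$, so $\Phi=3$.

\subsection{Properties of CI}

Separation is used only through the following consequence.

\begin{proposition}\label{prop:three}
Fix a separated grading. If $\lev(j,y)$, $\lev(i,y)$ and $\lev(i,x)$ are all at most $t$, and at least two of them are smaller than $t$, then $\lev(j,x)\le t$.
\end{proposition}

The proof is given in Appendix~\ref{app:three}. The proposition has two roles. It shows that inner members never join a deviating group, and that inherited members are close enough to their new center. Together these give our main guarantee.

\begin{theorem}\label{thm:ci}
Run CI on any instance with a separated grading of spread $\sigma$, and with any integer quota $q\ge1$.
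\begin{enumerate}[leftmargin=15pt]
\item Every step increases $\Phi$ by at least one, and each phase has at most $2n$ steps.
\item The output satisfies $|X|\le n/q$, and no pair $\sigma$-blocks it. For the Hare and Droop quotas, $X$ is therefore in the $\sigma$-core.
\end{enumerate}
\end{theorem}

We prove this in Appendix~\ref{app:ci}. When every grade is a single value, the spread is $1$ and the output is exactly fair. No rule can be exact on any further scale.

\begin{theorem}\label{thm:dichotomy}
Let $R$ be a scale.
\begin{enumerate}[leftmargin=15pt]
\item If $c>2a+b$ for all $a<b<c$ in $R$, then every $R$-valued instance has a nonempty exact core, and CI finds a member in polynomial time.
\item If $a<b<c\le2a+b$ for some $a,b,c\in R$, then for every $1\le\alpha<\rho(a,b,c)$ there are $R$-valued instances with an empty $\alpha$-core. Deciding whether an $R$-valued instance has a nonempty $\alpha$-core is then NP-hard.
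\end{enumerate}
\end{theorem}

Appendix~\ref{app:dichotomy} gives the proof. The conditions in Theorems~\ref{thm:greedy} and~\ref{thm:dichotomy} differ only in which of the two smaller values is doubled. This difference produces the constants $1+\sqrt2$ and $2$.

\begin{corollary}\label{cor:scales}
\leavevmode
\begin{enumerate}[leftmargin=15pt]
\item For $\beta>1$, the scale $\{1,\beta,\beta^2,\dots\}$ guarantees a nonempty exact core if and only if $\beta>2$. Greedy Capture is always exact on this scale if and only if $\beta>1+\sqrt2$.
\item On a scale $\{a,b,c\}$ with $a<b<c$, the optimal core factor is $1$ if $c>2a+b$, and $\rho(a,b,c)$ otherwise. Its maximum over all such scales is $2$.
\end{enumerate}
\end{corollary}

The scale $\{0,1,2\}$ satisfies the condition for CI but not the one for Greedy Capture. It describes peer selection in a social network, where each person prefers herself to a friend and a friend to a stranger.

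\begin{corollary}\label{cor:graphs}
\leavevmode
\begin{enumerate}[leftmargin=15pt]
\item If agents and candidates are placed arbitrarily on the vertices of an unweighted graph of diameter at most two, then the exact core is nonempty.
\item For every graph on $n$ vertices and every integer $q\ge2$, there is a set $X$ of at most $n/q$ vertices such that every vertex has at most $q-2$ neighbors that are neither in $X$ nor adjacent to $X$.
\end{enumerate}
\end{corollary}

Both corollaries are proved in Appendix~\ref{app:cor}. Disjoint cliques of order $q$ show that the bound $n/q$ is sharp. For $q=2$, it says that a graph without isolated vertices has a dominating set of size at most $n/2$, which is Ore's theorem.

\subsection{Notes on Running CI}

To find a pair satisfying \eqref{eq:move}, compute $\lev(i,X)$ for every agent and count the eligible agents for each candidate. This takes $O(n|C|)$ operations, and updating the groups takes $O(n)$. By Theorem~\ref{thm:ci}, the total is $O(mn^2|C|)$. The guarantee holds for every choice of pairs, so ties can be broken according to a secondary objective. If fewer than $k$ centers are returned, others can be added freely, since adding a center creates no blocking pair.

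The distances need not lie exactly on a scale. Suppose that each belongs to an interval $[\beta^t,(1+\delta)\beta^t]$ with $t$ an integer, where $(1+\delta)(\beta+2)<\beta^2$. These intervals form a separated grading, and CI returns a clustering in the $(1+\delta)$-core.

\section{Conclusion}

A distance scale guarantees exact proportional fairness precisely when any three of its values $a<b<c$ satisfy $c>2a+b$. On these scales a fair clustering can be found efficiently by closing unsupported centers and transferring their nearest supporters. On all other scales, even deciding existence is NP-hard.

Two questions remain. The first is the optimal factor for unrestricted distances, which still lies between $2.1508$ and $1+\sqrt2$. Our argument does not reach this case, because without separation an inherited agent can end up farther from her center after each transfer. The second is whether a similar potential can compute the $2$-core clusterings of \citet{cdo-upper} in polynomial time.

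\appendix
\section{Supplementary Material}

\subsection{Specifying Instances by Agent--Candidate Distances}

\begin{lemma}\label{lem:extend}
Every function $d:N\times C\to\mathbb R_{\ge0}$ satisfying \eqref{eq:quad} extends to a pseudometric on the disjoint union of $N$ and $C$.
\end{lemma}

\begin{proof}
Take shortest-path distances in the complete bipartite graph with edge lengths $d$. A path from an agent to a candidate has an odd number of edges. By \eqref{eq:quad}, replacing three consecutive edges by the direct edge does not increase its length. Repeating this shows that every edge is a shortest path.
\end{proof}

Inequality \eqref{eq:quad} is trivial when $i=j$ or $x=y$. It therefore suffices to check three-edge paths on four distinct vertices.

\subsection{Proof of Theorem~\ref{thm:greedy}}\label{app:greedy}

\begin{proof}
For the first claim, suppose that $(S,y)$ $1$-blocks the output $X$. Let $j\in S$ be farthest from $y$, and put $b=d(j,y)$. After radius $b$ has been processed, some $i\in S$ is captured, since otherwise $y$ would still have $q$ uncaptured agents within distance $b$. Hence $d(i,x)\le b$ for some $x\in X$. Put $a=d(i,y)$ and $c=d(j,x)$. Both agents improve, so $a<b<c$. These values lie in $R$, and \eqref{eq:quad} gives $c\le b+a+b$. This contradicts the assumption on $R$.

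For the second claim, we first check that the two-road instance satisfies \eqref{eq:quad}. A path containing an edge of length $c$ is long enough, because $c$ is the largest value. Any other path stays within one road. Along it, an edge of length $a$ preserves the index and an edge of length $b$ changes it by one. Thus a three-edge path whose end indices differ by $0$, $1$ or $2$ has length at least $a$, $b$ or $a+2b\ge c$, respectively. Lemma~\ref{lem:extend} now applies.

No center opens at radius $a$. At radius $b$, Greedy Capture may open $y_1$ on each road and capture agents $1$ and $2$ there. It then opens nothing else. In any clustering that contains these two centers, one road has no open center other than $y_1$. On that road, agents $2$ and $3$ have losses $b$ and $c$, while their distances to $y_2$ are $a$ and $b$. They $\alpha$-block for every $\alpha<\rho(a,b,c)$.
\end{proof}

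\subsection{Proof of Proposition~\ref{prop:three}}\label{app:three}

\begin{proof}
The hypothesis forces $t\ge2$, and the conclusion is trivial for $t\ge m$. Otherwise, \eqref{eq:quad} and \eqref{eq:sep} give $d(j,x)\le u_t+2u_{t-1}<l_{t+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ci}}\label{app:ci}

\begin{proof}
We show that the following invariant holds throughout phase $t$:
\begin{quote}
(I) The groups $T_x$, $x\in X$, are pairwise disjoint and have size at least $q$. Each $i\in T_x$ satisfies $\lev(i,x)\le t$, and satisfies $\lev(i,x)<t$ if $x\notin Y$.
\end{quote}
It holds initially. If it holds at the end of a phase, it holds at the start of the next, when $Y$ is empty. Consider a step $(S,y)$ in phase $t$, and assume (I) before the step. The sets $X$, $T_x$ and $K_x$ below refer to that moment,except for the new sets $T_y$ and $K_y$. Condition \eqref{eq:move} implies $y\notin X$.

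\emph{Some $j\in S$ has $\lev(j,y)=t$.}
This is clear for $t=1$. For $t>1$, let $X_0$ be the set of open centers at the end of phase $t-1$. Only centers of $Y$ are closed during phase $t$, so $X_0\subseteq X$. If all members of $S$ had level below $t$ at $y$, then $(S,y)$ would satisfy \eqref{eq:move} for $X_0$ in phase $t-1$. That phase would not have ended.

\emph{Every $i\in S$ has $\lev(i,X)\ge t$.}
Suppose that $\lev(i,x)<t$ for some $x\in X$. By \eqref{eq:move}, also $\lev(i,y)<t$. Apply Proposition~\ref{prop:three} with the agent $j$ just found. It gives $\lev(j,x)\le t=\lev(j,y)$, contradicting \eqref{eq:move} for $j$.

It follows from (I) that $S$ avoids all groups of centers outside $Y$, and all inner groups $K_x$ with $x\in Y$. Moreover, for $x\in Y$,
\begin{equation}\label{eq:captured}
i\in S\cap T_x\quad\Longrightarrow\quad \lev(i,x)=t\ \text{ and }\ \lev(i,y)<t.
\end{equation}

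\emph{The step preserves (I).}
The new group consists of $S$ and parts of closed groups. The members of $S$ have been removed from all surviving groups, so the groups remain disjoint. Their sizes are at least $q$ by the definition of $D$.

It remains to check the levels of inherited agents. Let $x\in D$ and $h\in K_x$. Since $|T_x|\ge q>|T_x\setminus S|$, there is an agent $i\in S\cap T_x$. We have $\lev(h,x)<t$, and \eqref{eq:captured} gives $\lev(i,x)=t$ and $\lev(i,y)<t$. Proposition~\ref{prop:three}, applied to the path $h,x,i,y$, yields $\lev(h,y)\le t$.

\emph{The potential increases.}
Put $s_x=|S\cap T_x|$ for $x\in Y$. If $x\notin D$, its inner group is unchanged, so its term in \eqref{eq:potential} decreases by $s_x$. If $x\in D$, then $|T_x|-s_x\le q-1$, so the term that disappears is
\[
|T_x|+|K_x|-q+1\le s_x+|K_x|.
\]
The total decrease is therefore at most
\[
L=\sum_{x\in Y}s_x+\sum_{x\in D}|K_x|.
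\]
The union defining $T_y$ is disjoint, and by \eqref{eq:captured} every agent taken from an existing group by $S$ belongs to $K_y$. Hence
\[
|T_y|=q+\sum_{x\in D}|K_x|,\qquad |K_y|\ge\sum_{x\in Y}s_x .
\]
The new term is at least $L+1$, so $\Phi$ increases by at least one.

Each phase starts with $\Phi=0$. Disjointness gives $\Phi\le2\sum_{x\in Y}|T_x|\le2n$. This proves the first claim.

For the second claim, (I) gives $q|X|\le n$ at termination. Suppose that $(S,y)$ $\sigma$-blocks the output. Two distances in the same grade have ratio at most $\sigma$, so $\sigma d(i,y)<d(i,X)$ implies $\lev(i,y)<\lev(i,X)$. The pair then satisfies \eqref{eq:move} with $t=m$, contradicting the termination of the last phase.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dichotomy}}\label{app:dichotomy}

\begin{proof}
For the first claim, give each distinct agent--candidate distance its own grade. There are at most $n|C|$ grades, the spread is $1$, and the assumption on $R$ implies \eqref{eq:sep}. Apply Theorem~\ref{thm:ci}.

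For the second claim, we reduce from \textsc{Edge Dominating Set}. Given a graph $(V,E)$ and a positive integer $s$, this problem asks for at most $s$ edges such that every edge shares an endpoint with a chosen edge. It is NP-complete \citep{yg}. We may assume $s<|V|/2$, since otherwise any maximal matching is a solution.

\emph{Construction.}
Create an agent for each vertex and a candidate for each edge, at distance $b$ from its two endpoints. Add $g=|V|-2s\ge1$ copies of a cyclic gadget. Each copy has agents $i$ and candidates $y_i$ for $i\in\mathbb Z/3\mathbb Z$, with
\[
d(i,y_i)=a,\qquad d(i,y_{i+1})=b .
\]
All other agent--candidate distances in the instance are $c$.

The pairs at distance $a$ form a matching. Every three-edge path on distinct vertices thus has length at least $2a+b\ge c$, and Lemma~\ref{lem:extend} supplies a pseudometric. Set $k=2g+s$. Then $n=|V|+3g=2s+4g=2k$, so both quotas equal $2$.

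\emph{A core clustering gives an edge dominating set.}
Let $X$ be in the $\alpha$-core, where $\alpha<\rho(a,b,c)$. Suppose that $X$ contains at most one candidate of some gadget. By cyclic symmetry, we may assume that it contains neither $y_1$ nor $y_2$. Agents $2$ and $1$ of that gadget then have losses at least $b$ and $c$. Their distances to $y_2$ are $a$ and $b$, so they $\alpha$-block.

Hence $X$ contains at least two candidates of each gadget, and at most $s$ edge candidates. If some edge shared no endpoint with a chosen edge, both of its endpoints would have loss $c$ and could improve to $b$. The chosen edges therefore form an edge dominating set.

\emph{An edge dominating set gives a core clustering.}
Open its at most $s$ edges, together with $y_0$ and $y_1$ in every gadget. This uses at most $k$ centers, and every loss is at most $c$. A gadget candidate can thus benefit only agents of its own gadget. Two of those three agents already have the minimum loss $a$. An edge candidate can benefit only its two endpoints, and at least one of them already has loss $b$. No candidate strictly benefits two agents, so the clustering is in the exact core and hence in the $\alpha$-core.

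This proves NP-hardness. Any no-instance, such as two disjoint edges with $s=1$, gives an instance with an empty $\alpha$-core.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:scales} and~\ref{cor:graphs}}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:scales}]
On a geometric scale it suffices to test consecutive triples. The condition of Theorem~\ref{thm:dichotomy} becomes $\beta^2>\beta+2$, that is, $\beta>2$. The condition of Theorem~\ref{thm:greedy} becomes $\beta^2>2\beta+1$, that is, $\beta>1+\sqrt2$.

For three values, Theorem~\ref{thm:dichotomy} settles the case $c>2a+b$ and gives the lower bound $\rho(a,b,c)$ otherwise. In the latter case $a>0$. The gradings $[a,b],[c,c]$ and $[a,a],[b,c]$ have two grades each, so they are separated. Their spreads are $b/a$ and $c/b$, and Theorem~\ref{thm:ci} gives the matching upper bound. Finally, if $c\le2a+b$, then either $b\le2a$ or $c<2b$. Thus $\rho(a,b,c)\le2$, with equality at $(1,2,4)$.
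\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
The first claim is Theorem~\ref{thm:dichotomy} for $R=\{0,1,2\}$.

For the second, let every vertex be both an agent and a candidate. Put adjacent vertices at distance $1$ and other distinct vertices at distance $2$. This is a metric, and the grades $\{0\},\{1\},\{2\}$ are separated. Theorem~\ref{thm:ci} gives a set $X$ with $|X|\le n/q$ that no pair $1$-blocks. Call a vertex undominated if it is neither in $X$ nor adjacent to $X$. A vertex in $X$ has no undominated neighbor. Opening a vertex $v\notin X$ would strictly benefit $v$ and each of its undominated neighbors. Since fewer than $q$ agents can benefit, $v$ has at most $q-2$ such neighbors.
\end{proof}

\end{document}
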